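# Subdiffusive Electron Transport in a One-Dimensional Disordered Lattice with Sign-Changing Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain in which random displacements of the sites produce correlated on-site energies and tunneling integrals. Slavin, Savin, Klimov and Kiyashko concluded from simulations that transport is impossible at strong resonant coupling. We solve the regime in which the tunneling integrals change sign. For an electron started in the bulk, we prove that the mean variance is asymptotic to a positive constant times $t^{1/2}$, without time averaging, and that the rescaled variance has a random limit. For an electron started at the end of the chain, the variance is bounded almost surely, but every moment of order $q>3$ grows with exponent $(q-3)/2$. A bounded variance in this regime is therefore a boundary effect.

## I. Introduction

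An electron in a one-dimensional chain with independent random site energies is localized [1, 2]. Correlations between the site energies and the tunneling integrals can change this. They may create a critical energy at which the transfer matrices commute and the localization length diverges. The states near that energy then make the moments of the position grow. The growth law depends on whether the commuting matrices are:

(i) rotations;

(ii) shears with bounded random amplitudes;

(iii) shears whose amplitudes take both signs and have no finite mean.

Case (i) was studied by Dunlap, Kundu and Phillips [3], who predicted a variance of order $t^{3/2}$. For random polymer models, the time-averaged exponent $q-\frac12$ of the $q$-th moment was proved in [4].

In case (ii), lower bounds were obtained for the Kronig–Penney model in [5]. Li, Wang and Zhang [6] treated divergence-form chains with conductances bounded away from zero, and placed the exponent between $q/2-2$ and $q-1/5$ for $q\ge4$. Nakano and Xia [7] found the exact almost sure exponents $\max\{0,(2q-\nu)/3\}$ for a mosaic chain with positive potential, where $\nu=1$ or $3$ according to the starting site. All these results concern time averages.

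For case (iii), spectral quantities are known in related models, namely for Cauchy disorder [8] and for positive springs with heavy-tailed compliance [9]. We know of no theorem on the growth of the moments. This case occurs at strong coupling in the model of Slavin, Savin, Klimov and Kiyashko [10]. They computed the exponent $\alpha$ of the variance numerically and found $\alpha=0$ at strong coupling, although the Lyapunov exponent has a zero. Here we determine the exponents in case (iii). In the bulk we also obtain the leading asymptotics at fixed time.

## II. Hamiltonian

The model of [10] is the tridiagonal matrix $\hat H$ with diagonal entries $U_n$ and off-diagonal entries $-|t_n|$, where

$$U_n=U_0+G(x_{n+1}-x_{n-1}),\qquad t_n=V-\Gamma(x_{n+1}-x_n).$$

We use this linear form of $t_n$. (The cross term in Eq. (4) of [10] is printed with an extra absolute value, which does not follow from it.) We take the displacements $x_n$ to be independent, with a common compactly supported density of bounded variation.

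Let $\theta=\arg(\Gamma/V)$. The absence of transport was reported for $G=|\Gamma|$ and $\theta=0,\pi$, and we assume these relations throughout. Put

$$\sigma=\cos\theta=\pm1,\qquad \xi_n=-\sigma Gx_n,\qquad w_n=|V|+\xi_{n+1}-\xi_n.$$

Then $|t_n|=|w_n|$ and $w_n+w_{n-1}=-\sigma(U_n-E_c)$, where $E_c=U_0+2\sigma|V|$. A diagonal change of signs turns $-\sigma(\hat H-E_c)$ into

$$(Hu)_n=w_{n-1}(u_n-u_{n-1})+w_n(u_n-u_{n+1}).\tag{1}$$

Since the matrices are real, these operations preserve $|\psi_t(n)|$, where $\psi_t=e^{-itH}\delta_0$.

We consider two geometries. The *infinite chain* is (1) on $\ell^2(\mathbb Z)$. The *half-infinite chain* has sites $n\ge0$, with the first row replaced by

$$(Hu)_0=hu_0+w_0(u_0-u_1),\qquad h\in\mathbb R.$$

Truncating the infinite matrix gives $h=w_{-1}$.

The $w_n$ are bounded, say by $W$, and neighboring ones are dependent. Their density $f$ is Lipschitz, being a convolution of two densities of bounded variation. Our *strong coupling condition* is

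$$f(0)>0.\tag{2}$$

For $x_n$ uniform on $[-x_*,x_*]$, it reads $2x_*G>|V|$. The limit laws depend on the disorder only through

$$m=\mathbb E\frac1{w_0-i0}=\varrho+i\kappa,\qquad \varrho=\mathrm{p.v.}\!\int\frac{f(w)}w\,dw,\qquad \kappa=\pi f(0).$$

## III. Results and Discussion

Define the moments, the variance and the time averages by

$$M_q(t)=\sum_n|n|^q|\psi_t(n)|^2,\qquad D(t)=M_2(t)-\Big(\sum_nn|\psi_t(n)|^2\Big)^2,$$

$$\bar M_q(T)=\frac2T\int_0^\infty e^{-2t/T}M_q(t)\,dt,$$

and define $\bar D$ in the same way.

**Theorem 1.** *Assume (2) and consider the infinite chain. For every $q>1$ there is a random variable $Z_q\ge0$, whose law depends only on $q$ and $m$, such that as $t\to\infty$*

$$\frac{M_q(t)}{t^{(q-1)/2}}\to Z_q\ \text{ in distribution},\qquad \frac{\mathbb E M_q(t)}{t^{(q-1)/2}}\to\mathbb EZ_q\in(0,\infty).$$

*Both limits hold with $D$ in place of $M_2$. The variable $Z_q$ is unbounded, and in particular is not constant.*

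Formally, $Z_q$ is the $q$-th moment at time one for the operator $-\frac d{dx}\frac d{dS}$, where $S$ is a Cauchy process with drift $\varrho$ and scale $\kappa$. The precise definition is (C4).

**Theorem 2.** *Assume (2). Put $\nu=1$ for the infinite chain and for $h=0$, and put $\nu=3$ for $h\ne0$. The following statements hold with probability one.*

*(a) In both geometries, for all $h$ and all $q>0$,*

$$\lim_{T\to\infty}\frac{\ln(1+\bar M_q(T))}{\ln T}=\max\Big\{0,\frac{q-\nu}2\Big\}.$$

*(b) In the infinite chain, $\bar D(T)=T^{1/2+o(1)}$.*

*(c) For Lebesgue-almost every $h$, and in particular for $h=w_{-1}$, one has $\sup_tM_q(t)<\infty$ for all $q<3$.*

The proofs are given in Appendices A–D. Appendix A also gives the Lyapunov exponent of (1) on both sides of the critical energy:

$$\gamma(E)=\sqrt{\frac{|m||E|-\varrho E}2}+O(|E|^{3/4}).\tag{3}$$

This describes a root-type singularity of the kind observed in [10].

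The exponents have a simple heuristic explanation. States with $|E|\sim L^{-2}$ have size $L$ and spread over it in time $L^2$. Their total weight in $\delta_0$ is $L^{-1}$ in the bulk. At an end with $h\neq0$ the slow states almost vanish, and their weight is $L^{-3}$. Setting $L=\sqrt t$ gives $L^{q-\nu}=t^{(q-\nu)/2}$. The index $\nu$ plays the same role as in [7], from which we take the notation.

In [10] the sites are numbered from $0$, the electron starts at $0$, and only the far end is monitored. We read this as the half-infinite geometry. Theorem 2(c) then accounts for the value $\alpha=0$, but this value does not signal dynamical localization. In the same sample $\bar M_4(T)=T^{1/2+o(1)}$, and a start in the bulk gives $\alpha=1/2$. Moreover, by Theorem 1, $D(t)/\sqrt t$ does not self-average.

Reference [10] does not state the displacement law used in its runs, so we cannot compare thresholds exactly. Its threshold $G=0.5$ at $|V|=1$ is that of (2) for $x_*=1$. Its stated range $x_*\le1/2$ would put the threshold of (2) at $G\ge1$. The absence of dynamical localization does not depend on this point. For uniform displacements with $2x_*G\le|V|$, Appendix C shows that almost surely

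$$\bar M_q(T)\big/T^{(q-\nu)/2}\to\infty\qquad(q>0,\ h\neq0\text{ on the half-line}).\tag{4}$$

Thus the fourth moment is unbounded at every $G$. We do not determine the exact exponents in this weaker regime or for $\theta\ne0,\pi$.

## IV. Conclusions

We have solved the sign-changing regime of the displacement-disordered chain. In the bulk the motion is subdiffusive with $\alpha=1/2$, and the rescaled variance converges in distribution to a functional of a Cauchy process. At a generic end of the chain, moments of order below three stay bounded, while those of order above three grow with exponent $(q-3)/2$.

## Appendix A

We first show that solutions at energy $z$ grow on the length scale $L=|z|^{-1/2}$.

Fix an arbitrary bound $E_{\max}$, and let $0<|z|\le E_{\max}$ and $\eta=\operatorname{Im}z\ge0$. Constants $c,C>0$ may depend on $E_{\max}$, $q$ and the disorder law. Put $r_n=1/w_n$ and $\mathcal F_n=\sigma(\xi_k:k\ge n)$. We use two facts repeatedly: $w_n$ is independent of $\mathcal F_{n+2}$, and it has a uniformly bounded density given $\mathcal F_{n+1}$.

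Let $j_n=w_{n-1}(u_n-u_{n-1})$, $v_n=(u_n,j_n)^{\mathsf T}$ and $\|v_n\|=|u_n|+L|j_n|$. The equation $Hu=zu$ becomes $u_n=u_{n+1}-r_nj_{n+1}$, $j_n=j_{n+1}+zu_n$, that is,

$$v_n=\hat T_nv_{n+1},\qquad \hat T_n=A(1-r_nB),\qquad A=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad B=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

The flux $\Phi_n=\operatorname{Im}(\bar u_nj_n)$ satisfies $\Phi_n=\Phi_{n+1}+\eta|u_n|^2$. Call a nonzero vector *admissible* if its flux is nonnegative. Both factors of $\hat T_n$ preserve admissibility.

**Lemma 1.** *There is $s\in(0,1)$ such that, for every admissible $\mathcal F_N$-measurable $v_N$,*

$$\mathbb E\big[(\|v_N\|/\|v_0\|)^s\mid\mathcal F_N\big]\le Ce^{-cN/L}.\tag{A1}$$

We treat small and non-small $|z|$ separately. By Jensen's inequality, the smaller of the two values of $s$ serves in both ranges.

*Proof for small $|z|$.* The following choice imitates the exact solution of Lloyd's model [8]. Put $\lambda=\sqrt{-mz}$, with the principal root, and $\beta=m/\lambda$. Since $0<\arg m<\pi$,

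$$\operatorname{Re}\lambda\asymp|\lambda|\asymp L^{-1},\qquad \operatorname{Im}\beta\asymp|\beta|\asymp L.$$

Define

$$\Lambda_n=u_n-\beta j_n,\quad \Lambda_n'=u_n-\beta j_{n+1},\quad \zeta_n=-j_n/\Lambda_n,\quad \zeta_n'=-j_{n+1}/\Lambda_n'.$$

Admissibility gives $|u-\beta j|\ge|j|\operatorname{Im}\beta$. Hence $|\Lambda_n|\asymp\|v_n\|$, and $\zeta_n,\zeta'_n$ lie in the closed lower half-plane and are $O(L^{-1})$.

The recursion and the identities $-\beta z=\lambda$, $\lambda\beta=m$ give

$$\frac{\Lambda_n'}{\Lambda_{n+1}}=1+r_n\zeta_{n+1}=\frac1{1-r_n\zeta_n'},\qquad \frac{\Lambda_n}{\Lambda_n'}=1+\lambda-m\zeta_n'.\tag{A2}$$

They also give $\zeta_n'-\zeta_{n+1}=-r_n\zeta_n'\zeta_{n+1}$ and $\zeta_n=\zeta_n'+O(L^{-2})$. Put $\epsilon_n=\min(1,|r_n|/L)$, so that $\epsilon_n\ge c/L$. Then both $\zeta_n$ and $\zeta_n'$ equal $\zeta_{n+1}+O(\epsilon_n/L)$.

By (A2), the increment $\ell_n=\ln|\Lambda_n/\Lambda_{n+1}|$ satisfies

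$$|\ell_n|\le C\ln(1+|r_n|/L),\qquad \ell_n=\operatorname{Re}\lambda+k(w_n,\zeta_{n+1})+O(\epsilon_n/L),\tag{A3}$$

where $k(w,\zeta)=\ln|1+\zeta/w|-\operatorname{Re}(m\zeta)$.

We need two properties of $k$. Since $f$ is Lipschitz, the Plemelj–Privalov theorem shows that $\mathbb E(w_0+\zeta)^{-1}$ extends to a Hölder-$\frac12$ function on the closed lower half-plane, with value $m$ at $0$. Integration in $\zeta$ gives

$$\mathbb E\,k(w_0,\zeta)=O(|\zeta|^{3/2}).$$

Also, the inequality $\ln(1+y)\le Cy^{3/4}$ gives, for $|\zeta|,|\tilde\zeta|\le1$,

$$\int_{-W}^W|k(w,\zeta)-k(w,\tilde\zeta)|\,dw\le C|\zeta-\tilde\zeta|^{3/4}.$$

Let $b_n=(|r_n|/L)^{3/4}$. Then $\epsilon_n\le\epsilon_n^{3/4}\le b_n$ and $\mathbb E[b_n\mid\mathcal F_{n+1}]\le CL^{-3/4}$. By the second property, replacing $\zeta_{n+1}$ by $\zeta_{n+2}$ in (A3) costs $O(L^{-3/2})$ in expectation given $\mathcal F_{n+2}$. After this replacement the first property applies, by independence. Thus

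$$\mathbb E[\ell_n\mid\mathcal F_{n+2}]=\operatorname{Re}\lambda+O(L^{-3/2}).\tag{A4}$$

For small $s$, (A3) gives $e^{s|\ell_n|}\le(1+|r_n|/L)^{1/4}$. Consequently,

$$|e^{-s\ell_n}-1|\le Cb_n,\qquad \mathbb E[\ell_n^2e^{s|\ell_n|}\mid\mathcal F_{n+1}]\le C/L.$$

For $X_n=|\Lambda_n|^{-s}$ we have

$$X_n-X_{n+1}=X_{n+2}\big[(e^{-s\ell_n}-1)+(e^{-s\ell_n}-1)(e^{-s\ell_{n+1}}-1)\big].$$

Taylor's formula and (A4) therefore yield

$$\mathbb E[X_n-X_{n+1}\mid\mathcal F_{n+2}]\le X_{n+2}\big(-s\operatorname{Re}\lambda+Cs^2/L+CL^{-3/2}\big).$$

Fix $s$ small and then take $L$ large. The right side is at most $-cX_{n+2}/L$, and $\mathbb E[X_{n+1}\mid\mathcal F_{n+2}]\le2X_{n+2}$. Given $\mathcal F_N$, it follows that $\mathbb EX_n\le(1-c/2L)\,\mathbb EX_{n+1}$ for $n\le N-2$. The remaining step costs a factor of at most $2$. This proves (A1) for $|z|\le z_0$, with some $z_0>0$.

For real $z=E$, take $v_N=(1,i)^{\mathsf T}$. The Euclidean length of $v_0$ is then the Hilbert–Schmidt norm of $\hat T_0\cdots\hat T_{N-1}$. Summing (A4) proves (3).

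*Proof for $z_0\le|z|\le E_{\max}$.* Here we may use Euclidean norms. We exploit bonds that nearly cut the chain, in the spirit of [11].

For a unit row $p$ and a unit column $v$, consider

$$P=w_0w_1w_2\;p\,\hat T_0\hat T_1\hat T_2v=pA(w_0-B)A(w_1-B)A(w_2-B)v.$$

We claim that, for fixed $\xi_0,\xi_3$, this is a nonzero polynomial in $\xi_1,\xi_2$. Otherwise $P$ is divisible by $w_0+w_1+w_2-\text{const}$. Since $P$ is affine in each $w_i$, the quotient is constant, so the coefficients of $w_1w_2$, $w_0w_2$ and $w_0w_1$ vanish. Up to sign, these coefficients are

$$(p_1+kzp_2)\big(v_2+(3-k)zv_1\big),\qquad k=1,2,3.$$

Each factor vanishes for at most one $k$, which is a contradiction. By compactness, the largest coefficient of $P$ as a polynomial in $\xi_1,\xi_2$ is uniformly bounded below.

If a polynomial of degree at most $6$ has its largest coefficient bounded below, the integral of $|P|^{-1/8}$ over a fixed box is bounded. This follows by factorization in one variable and induction on the number of variables. We take $s\le1/16$.

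Condition on $\mathcal F_K$ and let $\|v_K\|=1$. Any matrix $M$ of determinant one satisfies $\|My\|\ge|py|$ for all $y$, with some unit row $p$. Apply this to $\hat T_n\cdots\hat T_{K-4}$ and integrate over $\xi_{K-2},\xi_{K-1}$. We obtain

$$\mathbb E\|v_n\|^{-2s}\le C\qquad(n\le K-3),\tag{A5}$$

with $C$ independent of $K$.

Next let $3\le i\le K-7$, and form the analogous polynomial $P$ for the seven bonds $i-3,\dots,i+3$. Its variables are $\xi_{i-2},\xi_{i-1},\xi_{i+2},\xi_{i+3}$. At $w_i=0$ the matrix $w_i\hat T_i=-AB$ has rank one, so $P$ factors into two nonzero three-bond polynomials. Its largest coefficient is therefore bounded below for $|w_i|<\delta$, if $\delta$ is small.

Choose $p$ for the matrix $\hat T_0\cdots\hat T_{i-4}$, and take $v=v_{i+4}/\|v_{i+4}\|$. Then $\|v_0\|\ge c\|v_{i+4}\||P|/|w_i|$. Integrating over the four variables and using (A5) gives

$$\mathbb E\big[\|v_0\|^{-s};|w_i|<\delta\big]\le C\delta^s\,\mathbb E\big[\|v_{i+4}\|^{-s};|w_i|<\delta\big]\le C\delta^{1+s}.$$

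By (2) and the independence of alternate bonds, the probability that no such $i$ has $|w_i|<\delta$ is at most $Ce^{-cK\delta}$. On that event we use Cauchy–Schwarz and (A5). Altogether,

$$\mathbb E\|v_0\|^{-s}\le CK\delta^{1+s}+Ce^{-cK\delta}.$$

This is at most $1/2$ for $K=\lceil\delta^{-1-s/2}\rceil$ and small $\delta$. Iterate over blocks of length $K$. The fewer than $K$ remaining steps cost a constant, because $\|\hat T_n^{-1}\|\le C(1+|r_n|)$. ∎

## Appendix B

We now convert Lemma 1 into bounds on the wave packet.

Let $\eta>0$. Let $u$ be the square-summable solution on $n\ge0$, with $j_0=j_1+zu_0$. Then $\Phi_n=\eta\sum_{k\ge n}|u_k|^2$. The Weyl function $Y^+=j_0/u_0$ is $\mathcal F_0$-measurable and analytic in $z$, and $\operatorname{Im}Y^+\ge\eta$. The reflected chain satisfies the same hypotheses and defines $Y^-$.

For $n\ge0$, the Green function $g=(H-z)^{-1}\delta_0$ is $g_n=u_n/(u_0d)$. Here $d=z-Y^+-Y^-$ in the infinite chain and $d=h-Y^+$ in the half-infinite one. Hence

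$$\sum_{k\ge n}|g_k|^2=\frac{\operatorname{Im}Y^+}{\eta|d|^2}\,\frac{\Phi_n}{\Phi_0}.\tag{B1}$$

Put $\omega=|z|/\eta$ and $\Xi_n=\|v_n\|^2/(L\Phi_n)$. The sequence $\Xi_n$ is stationary, and $\Xi_0=(1+L|Y^+|)^2/(L\operatorname{Im}Y^+)$.

**Lemma 2.** *One has $\mathbb E\,\Xi_0\le C\omega$ and $\mathbb E[\Phi_n/\Phi_0]\le C\omega e^{-cn/L}$.*

*Proof.* We begin with Kotani's identity [12]. Divide

$$\ln\frac{\Phi_0}{\Phi_N}=2\ln\frac{\|v_0\|}{\|v_N\|}+\ln\frac{\Xi_N}{\Xi_0}$$

by $N$. The last term tends to zero in probability. The ergodic theorem and (A4) give $\mathbb E\ln(\Phi_0/\Phi_1)=2\mathbb E\ell_0\le C/L$ for $|z|\le z_0$. For larger $|z|$ the same bound follows from $\mathbb E\ln\|\hat T_0\|\le C$. Since $\Phi_1/\Phi_0=1-\eta/\operatorname{Im}Y^+$, we obtain

$$\mathbb E\,(L\operatorname{Im}Y^+)^{-1}\le C\omega.$$

Let $\tau$ be the first $n$ with $\|v_n\|\le\|v_0\|/2$. Lemma 1 gives $\mathbb E\tau\le CL$. From $j_0=j_\tau+z\sum_{k<\tau}u_k$ and Cauchy–Schwarz,

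$$\tfrac12\|v_0\|\le|u_0|+L^{-1}(\tau\Phi_0/\eta)^{1/2}.$$

Thus $\Xi_0\le8(L\operatorname{Im}Y^+)^{-1}+8\omega\tau/L$, which proves the first bound.

Finally, $\Phi_n/\Phi_0\le\min\{1,\Xi_0\|v_n\|^2/\|v_0\|^2\}$. Bound this minimum by the power $s/4$ of its second entry. Cauchy–Schwarz and Lemma 1 then prove the second bound. ∎

In the infinite chain, $|d|\ge\max_\pm\operatorname{Im}Y^\pm$. For $n\ge1$, (B1) is therefore at most $(\eta\operatorname{Im}Y^-)^{-1}\Phi_n/\Phi_1$. The two factors depend on $\xi_{k\le0}$ and $\xi_{k\ge1}$ respectively, so they are independent. Treating the left side in the same way gives

$$\mathbb E\sum_{|k|\ge n}|g_k|^2\le CL^3\omega^3e^{-cn/L}.\tag{B2}$$

In the half-infinite chain, (B1) is at most $\eta^{-2}\Phi_n/\Phi_0$ for every $h$. So (B2) holds there with $L^4$ in place of $L^3$, and with the supremum over $h$ inside the expectation.

Let $\mu$ be the spectral measure of $\delta_0$. Then

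$$\mu([-2\eta,2\eta])\le5\eta\operatorname{Im}g_0(i\eta).\tag{B3}$$

Since $|g_0|\le1/\operatorname{Im}Y^+$, the expectation of (B3) is at most $C\sqrt\eta$.

Choose a smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\varphi(E)=\chi(E)-\chi(4E)$. For $T\ge1$, set $L_k=2^{-k}\sqrt T$ and

$$\psi_t^{(0)}=\chi(L_0^2H)\psi_t,\qquad \psi_t^{(k)}=\varphi(L_k^2H)\psi_t\quad(k\ge1).$$

These pieces sum to $\psi_t$. Only $O(1+\ln T)$ of them are nonzero, and those have $L_k\ge c$.

We use the Helffer–Sjöstrand formula [13]. For $F\in C_c^\infty$ and $p\ge1$, there is an extension $\tilde F$, supported in $\operatorname{supp}F+i[-1,1]$, such that

$$F(H)=\frac1\pi\int\bar\partial\tilde F(z)\,(H-z)^{-1}d^2z,\qquad |\bar\partial\tilde F|\le C_p\|F\|_{C^{p+1}}|\operatorname{Im}z|^p.$$

Apply it to $L_k^2H$, with $F(E)=\varphi(E)e^{-itE/L_k^2}$, or with $\chi$ in place of $\varphi$ when $k=0$. By (B2), for $|z|\le3$,

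$$\mathbb E\big\|1_{|\cdot|\ge n}(L_k^2H-z)^{-1}\delta_0\big\|^2\le CL_k^{-1}|\operatorname{Im}z|^{-3}e^{-cn|z|^{1/2}/L_k}.$$

For $k\ge1$ and $t\le T$, we have $|z|\ge1/4$ on the support and $\|F\|_{C^2}\le C2^{4k}$, and we take $p=1$. For $k=0$, the derivatives of $F$ are bounded uniformly in $t\le T$. We then bound the exponential by $C_N(L_0/n)^N|\operatorname{Im}z|^{-N/2}$ and take $p$ large. Minkowski's inequality gives, for every $N$,

$$\mathbb E\sup_{t\le T}\sum_{|i|\ge n}|\psi_t^{(k)}(i)|^2\le\frac1{L_k}\begin{cases}C\,2^{8k}e^{-cn/L_k},&k\ge1,\\ C_N(L_0/n)^N,&k=0.\end{cases}\tag{B4}$$

In the half-infinite chain, (B4) holds without the prefactor $1/L_k$, and with a supremum over any bounded set of $h$ inside the expectation.

In the infinite chain, use (B3) for $|n|\le C'(k+1)L_k$, with $C'$ large, and use (B4) on dyadic intervals beyond. This gives

$$\mathbb E\sup_{t\le T}\sum_n|n|^q|\psi_t^{(k)}(n)|^2\le C(k+1)^qL_k^{q-1}.\tag{B5}$$

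For $q>1$, the square roots of these bounds are summable in $k$. Therefore

$$\mathbb E\sup_{t\le T}M_q(t)\le CT^{(q-1)/2}.\tag{B6}$$

## Appendix C

We prove Theorem 1 and (4). Now $L=\sqrt t$, and the lattice energy is $z/L^2$. Put $R_0=0$, $R_{n+1}=R_n+r_n$, $x_L=\lfloor Lx\rfloor/L$ and $S_L(x)=R_{\lfloor Lx\rfloor}/L$.

*Limit of the disorder.* We claim that $S_L$ converges in distribution in $L^2_{\rm loc}(\mathbb R)$ to the two-sided Lévy process $S$ with $\mathbb Ee^{i\vartheta S(1)}=e^{i\varrho\vartheta-\kappa|\vartheta|}$.

Rescale $w$ in the cosine integral, using $\int_{\mathbb R}(1-\cos(1/y))\,dy=\pi$. Symmetrize the sine integral, using $|f(w)-f(-w)|\le C|w|$. This gives

$$\mathbb Ee^{i\vartheta r_0}=1+i\varrho\vartheta-\kappa|\vartheta|+o(\vartheta).$$

For $n\ne n'$, we also have $\mathbb E|e^{i\vartheta r_n}-1||e^{i\vartheta r_{n'}}-1|\le C|\vartheta|^{3/2}$. A sum of $k-1$ consecutive $r_n$ therefore has characteristic function $1+(k-1)(i\varrho\vartheta-\kappa|\vartheta|)+o(\vartheta)$.

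Split the $r_n$ into those with $n$ divisible by $k\ge2$ and the blocks between them. Each of the two families is i.i.d. For i.i.d. arrays, convergence of the sums implies convergence of the partial-sum processes in Skorokhod space [14]. The two processes thus converge in distribution to $S(x/k)$ and $S((1-1/k)x)$.

On a bounded interval, incomplete blocks contribute at most $Ck^2L^{-3}\sum_{|n|\le CL}r_n^2$ to the squared $L^2$ norm. This tends to zero, because $\sum r_n^2\le(\sum|r_n|^{3/4})^{8/3}=O(L^{8/3})$. Letting $k\to\infty$ proves the claim. Along any sequence $L\to\infty$, we may now choose a coupling in which $S_L\to S$ almost surely.

*Limit of the Green function.* Let $S\in L^2_{\rm loc}$ be real and nonconstant on each half-line. Consider

$$a'=zSu,\qquad b'=-zu,\qquad u=a+Sb.\tag{C1}$$

This is a canonical system with Hamiltonian $\begin{pmatrix}1&S\\S&S^2\end{pmatrix}$, and $(\operatorname{Im}\bar ab)'=-\operatorname{Im}z\,|u|^2$. Such systems are a standard tool for scaling limits of Jacobi matrices; see, for example, [15].

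The trace of the Hamiltonian is at least $1$. By de Branges's limit-point theorem [16], for $\operatorname{Im}z>0$ each half-line carries exactly one solution with $u\in L^2$, up to a factor. On the right half-line it satisfies $\operatorname{Im}(\bar ab)(x)=\operatorname{Im}z\int_x^\infty|u|^2$, and similarly on the left. Normalize these solutions by $a^\pm(0)=1$ and put $y^\pm=\pm b^\pm(0)$, so that $\operatorname{Im}y^\pm>0$. Define

$$\mathcal G[S](x,z)=-\frac{u^\pm(x)}{y^++y^-}\qquad(\pm x>0),$$

and extend it to $\operatorname{Im}z<0$ by conjugation.

For $S=S_L$, (C1) is exactly the lattice recursion, with $a(n/L)=u_n-R_nj_n$ and $b(n/L)=Lj_n$. Moreover, $y^+=LY^+$ and $y^++y^-=-Ld$. Hence

$$\mathcal G[S_L](x,z)=L^{-1}g_{\lfloor Lx\rfloor}(z/L^2).\tag{C2}$$

For fixed $z$, the quantities $y^\pm$, $u^\pm$ and $\mathcal G$ depend continuously on $S$, in the $L^2_{\rm loc}$ topologies. Indeed, let $S_n\to S$ and normalize the initial vectors of the right solutions to unit length. Along a subsequence these vectors converge. The coefficients converge in $L^1_{\rm loc}$, so by Gronwall's inequality $(a,b)$ converges locally uniformly. The limit has $\operatorname{Im}\bar ab\ge0$ on $x>0$, which forces $u\in L^2$. Uniqueness identifies the limit. The left side is treated in the same way.

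*Limit of the moments.* The resolvent identity gives, for bounded $z$,

$$\|\mathcal G[S_L](\cdot,z)\|_2^2\le C|\operatorname{Im}z|^{-2}\Theta_L,\qquad \Theta_L=\min_\pm\big(L\operatorname{Im}Y^\pm(i/L^2)\big)^{-1}.\tag{C3}$$

In the coupling, $\Theta_L$ is bounded almost surely, because $y^+$ converges.

It is also uniformly integrable. From $\Phi_0\ge\Phi_1$ we get $(L\operatorname{Im}Y^+)^{-1}\le(1+|r_0|/L)^2\,\Xi_1$, and so

$$\Theta_L^{5/4}\le(L\operatorname{Im}Y^-)^{-1}(1+|r_0|/L)^{1/2}\,\Xi_1^{1/4}.$$

Condition on $\xi_{k\le0}$. Then $w_0$ has a bounded density and the law of $\Xi_1$ is unchanged. Hölder's inequality with exponents $4/3$ and $4$, together with Lemma 2, gives $\mathbb E\Theta_L^{5/4}\le C$.

Put $F_K(E)=\chi(4^{-K}E)e^{-iE}$ and

$$\phi_K[S](x)=\frac1\pi\int\bar\partial\tilde F_K(z)\,\mathcal G[S](x,z)\,d^2z.$$

By (C2), with $T=t$,

$$\phi_K[S_L](x)=L\sum_{k\le K}\psi_t^{(k)}(\lfloor Lx\rfloor).$$

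By (C3) and dominated convergence, $\phi_K[S_L]\to\phi_K[S]$ in $L^2_{\rm loc}$ almost surely. Uniform integrability then shows that

$$\Big(\int_{|x|\le\rho}|x_L|^q\,|\phi_K[S_L]|^2dx\Big)^{1/2}$$

converges in $L^2(\mathbb P)$ for fixed $K$ and $\rho$.

Both cutoffs can be removed uniformly in $L$. By (B4), the region $|x|>\rho$ contributes at most $C_K/\rho$ to the expected integral. By (B5), the terms $k>K$ change $(L^{1-q}M_q(t))^{1/2}$ by at most $C\sum_{k>K}(k+1)^{q/2}2^{-k(q-1)/2}$ in $L^2(\mathbb P)$. Therefore $L^{1-q}M_q(t)$ converges in $L^1(\mathbb P)$, in the coupling, to

$$Z_q=\lim_{K\to\infty}\int|x|^q\,|\phi_K[S](x)|^2dx,\tag{C4}$$

where the limit in $K$ is also in $L^1(\mathbb P)$.

For the variance, note that $0\le M_2-D\le\min(M_2,M_{5/4}^2)$. By (B6), $M_{5/4}^2/\sqrt t\to0$ in probability. Since $M_2/\sqrt t$ is uniformly integrable, $\mathbb E(M_2-D)/\sqrt t\to0$.

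*The limit is unbounded.* Parseval's identity reads

$$\bar M_q(T)=\frac1{\pi T}\int\sum_n|n|^q\,|g_n(E+i/T)|^2dE.\tag{C5}$$

By (C2) and Fatou's lemma, $S_L\to S$ implies

$$\liminf L^{1-q}\bar M_q(L^2)\ge\mathcal W[S]:=\frac1\pi\iint|x|^q\,|\mathcal G[S](x,E+i)|^2dx\,dE.\tag{C6}$$

The functional $\mathcal W$ is lower semicontinuous, again by Fatou's lemma. For $S(x)=x$ we have $\mathcal G=ie^{i\sqrt z|x|}/(2\sqrt z)$. The $x$-integral is then of order $E^{(q-1)/2}$ at large $E$, so $\mathcal W=\infty$.

The function $x$ lies in the support of the Cauchy process. To see this, note that the jumps smaller than $\delta$ form a martingale with variance $O(\delta|x|)$. The larger jumps form an independent compound Poisson process. For small $\delta$, it approximates any given step function on a bounded interval with positive probability. We choose a step function close to $(1-\varrho)x$. It follows that the random variable $\mathcal W[S]$ is unbounded.

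Suppose that $Z_q\le B_0$ almost surely, for a constant $B_0$. Then $\mathbb E(t^{(1-q)/2}M_q(t)-B_0)_+\to0$. By (B6) and dominated convergence, $\mathbb E(L^{1-q}\bar M_q(L^2)-B_1)_+\to0$ for some constant $B_1$. Now (C6) gives $\mathcal W[S]\le B_1$ almost surely, a contradiction. Thus $Z_q$ is unbounded, and $\mathbb EZ_q>0$. Theorem 1 is proved. ∎

*Proof of (4).* For uniform displacements with $2x_*G\le|V|$, we have $r_n>0$ and $\mathbb Er_0<\infty$. The ergodic theorem gives $S_L\to(\mathbb Er_0)x$ almost surely. Since $\mathcal W$ is infinite for this function, (C6) proves (4) in the infinite chain.

For $h\ne0$, we have $g_{\lfloor Lx\rfloor}=u^+(x)/(h-y^+/L)$, which converges to $h^{-1}e^{i\sqrt{z\mathbb Er_0}\,x}$. The corresponding double integral is again infinite, so (C5) and Fatou's lemma give $L^{3-q}\bar M_q(L^2)\to\infty$. ∎

## Appendix D

We prove Theorem 2, returning to the notation $L=|z|^{-1/2}$.

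Lemma 2 and the Borel–Cantelli lemma give $\Xi_0(i4^{-l})\le2^{o(l)}$ almost surely. The quantity $\Xi_0$ is comparable to the hyperbolic cosine of the hyperbolic distance from $LY^+$ to $i$. By the Schwarz–Pick lemma, the bound extends to $\Xi_0(z)\le L^{o(1)}$, uniformly as $z\to0$ in the sector $|\operatorname{Re}z|\le\eta$. The same holds for the reflected chain. In this sector, therefore,

$$\operatorname{Im}Y^\pm=L^{-1+o(1)},\qquad |Y^\pm|=L^{-1+o(1)},\qquad |d|^2=L^{\nu-3+o(1)}.\tag{D1}$$

Since $\operatorname{Im}g_0=|\operatorname{Im}d|/|d|^2$, (B3) gives

$$\mu([-2L^{-2},2L^{-2}])\le L^{-\nu+o(1)}.\tag{D2}$$

*Upper bound in (a).* Fix $\epsilon>0$ and let $T=4^l$. By (B4) and its half-line version, the expectations of

$$\sup_{t\le T}\sum_{|n|>T^\epsilon L_k}|n|^q|\psi_t^{(k)}(n)|^2$$

are summable over $k$ and $l$. Almost surely these quantities are eventually at most $1$, simultaneously for all $h$ in a bounded set. By (D2),

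$$\sup_{t\le T}M_q(t)^{1/2}\le\sum_k\Big[1+(T^\epsilon L_k)^{q/2}\,C\,L_k^{(\epsilon-\nu)/2}\Big],$$

where $C$ depends on the sample and on $h$, and the sum has $O(l)$ terms. Letting $\epsilon\to0$ gives

$$M_q(t)\le t^{\max\{0,(q-\nu)/2\}+o(1)}.\tag{D3}$$

The same bound follows for the time average.

*Lower bound in (a).* Let $\eta=1/T$, $|\operatorname{Re}z|\le\eta$ and $N=\lfloor T^{1/2-\epsilon}\rfloor$. Since $\mathbb E|r_0|^p<\infty$ for all $p<1$, the ergodic theorem gives $\sum_{k<N}|r_k|\le N^{1+o(1)}\le L$ for large $T$.

Put $U=\max_{k\le N}|u_k|$. The recursion gives $|j_k|\le|j_0|+NU/L^2$ for $k\le N$, and then $U\le\|v_0\|+NU/L$. Hence $U\le2\|v_0\|$, and

$$\Phi_0-\Phi_N\le4\eta N\|v_0\|^2\le4(N/L)\,\Xi_0\Phi_0\le\Phi_0/2$$

for large $T$. By (B1) and (D1), $\sum_{n\ge N}|g_n|^2\ge L^{4-\nu-o(1)}$.

Restricting (C5) to $|E|\le1/T$ gives $\bar M_q(T)\ge N^qT^{-\nu/2-o(1)}$. Letting $\epsilon\to0$ completes the proof of (a).

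*Part (b).* We have $M_2-M_1^2\le D\le M_2$, and (D3) gives $M_1(t)\le t^{o(1)}$. So (b) follows from (a).

*Part (c).* We use spectral averaging [17] and the interpolation of eigenfunction correlators [18]. Fix a bounded range of $h$. Restrict the chain to $[0,N]$ by deleting the bond $w_N$, and let $\mu_N^h$ be the spectral measure of $\delta_0$. At real energy $E$, take the solution with $v_N=(1,E)^{\mathsf T}$, which does not depend on $h$.

For $n<N$ and $I_l=\operatorname{supp}\varphi(4^l\,\cdot)$, put

$$Q=\int_{I_l}|u_n/u_0|\,d\mu_N^h.$$

This bounds the $(n,0)$ entry of $\varphi(4^lH)e^{-itH}$ in the finite chain, for all $t$. Since $\int|u_n/u_0|^2d\mu_N^h=1$, we have $Q\le1$, and Hölder's inequality gives

$$Q^2\le Q^{2-s/2}\le\int_{I_l}|u_n/u_0|^{s/2}d\mu_N^h.$$

The spectral averaging theorem states that $\int_{\mathbb R}\mu_N^h\,dh$ is Lebesgue measure. Hence

$$\mathbb E\int Q^2dh\le\int_{I_l}\mathbb E|u_n/u_0|^{s/2}dE.$$

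With $Y_k=j_k/u_k$, we have

$$\Big|\frac{u_n}{u_0}\Big|\le(1+L|Y_0|)\frac{\|v_n\|}{\|v_0\|},\qquad Y_0=E-w_0+\frac{w_0^2}{w_0-Y_1}.$$

Conditioning on $\mathcal F_1$ shows that $\mathbb E|Y_0|^s\le C$. Cauchy–Schwarz, Lemma 1 and $|I_l|\le C4^{-l}$ now give $\mathbb E\int Q^2dh\le Ce^{-cn2^{-l}}$.

The finite chains converge strongly as $N\to\infty$. By Fatou's lemma, in the half-infinite chain,

$$\mathbb E\int\sup_t\big|[\varphi(4^lH)\psi_t](n)\big|^2dh\le Ce^{-cn2^{-l}}.\tag{D4}$$

By (D2), $\mu(\{0\})=0$. Thus $\psi_t=\sum_{l\ge l_0}\varphi(4^lH)\psi_t$ for a fixed $l_0$. Split the $l$-th term at $n=2^{(1+\epsilon)l}$, and measure both parts in the $\ell^2$ norm with weight $n^q$.

By (D4), the suprema over $t$ of the norms of the far parts are summable in $l$, for almost every sample and almost every $h$. By (D2), the near parts have norm at most $2^{l((1+\epsilon)q-3+o(1))/2}$, uniformly in $t$. These are summable when $q<3$ and $\epsilon$ is small. Hence $\sup_tM_q(t)<\infty$.

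Finally, $w_{-1}$ has a density given $\mathcal F_0$, so the conclusion holds almost surely for $h=w_{-1}$. ∎
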